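\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cell}[2]{\draw[gray!60] ({#1},{#2}) +(0,1) -- +(-1,1) -- +(-1,0)
  -- +(0,-1) -- +(1,-1) -- +(1,0) -- cycle;}
\newcommand{\bone}[4]{\cell{#1}{#2}\cell{#1+(#3)}{#2+(#4)}\cell{#1-(#3)}{#2-(#4)}
  \draw[line width=2.5pt,line cap=round]
  ({#1-(#3)},{#2-(#4)}) -- ({#1+(#3)},{#2+(#4)});}
\newcommand{\stone}[3]{\cell{#1+(#3)}{#2-(#3)}\cell{#1}{#2+(#3)}\cell{#1-(#3)}{#2}
  \filldraw[line width=2.5pt,line join=round]
  ({#1+(#3)},{#2-(#3)}) -- ({#1},{#2+(#3)}) -- ({#1-(#3)},{#2}) -- cycle;}

\title{An interval theorem for stones-and-bones tilings of benzels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kim and Propp showed that a benzel has a tiling by bones alone
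exactly when its two parameters are paired pentagonal numbers.
Here we determine, for every benzel, all pairs $(r,\ell)$ such that some tiling
by stones and bones has $r$ right-pointing and $\ell$ left-pointing stones.
In particular one kind of stone always suffices, which answers two questions of Propp.
We also find, up to a constant factor, the logarithm of the number of tilings
with fewest stones; the $k$th pentagonal benzel has $\exp(\Theta(k^4))$ bone tilings.
\end{abstract}

\section{Introduction} \label{sec-intro}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[x={(0.15cm,-0.2598cm)},y={(0.3cm,0cm)}]
\foreach \p/\q in {11/0,14/3,14/0,12/4,11/6} {\bone{\p}{\q}{1}{1}}
\foreach \p/\q in {7/11,1/14,4/14} {\bone{\p}{\q}{-2}{1}}
\foreach \p/\q in {0/7,3/1,0/4,0/10,1/11} {\bone{\p}{\q}{1}{-2}}
\stone{3}{11}{-1}
\begin{scope}[blue]
\bone{8}{0}{1}{1}\bone{6}{1}{1}{1}\bone{8}{3}{-2}{1}
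\bone{7}{5}{-2}{1}\bone{3}{4}{1}{-2}\bone{4}{5}{1}{-2}
\end{scope}
\begin{scope}[red]
\bone{9}{7}{1}{1}\bone{7}{8}{1}{1}\bone{5}{9}{1}{1}
\end{scope}
\end{tikzpicture}
\qquad
\begin{tikzpicture}[x={(0.15cm,-0.2598cm)},y={(0.3cm,0cm)}]
\foreach \p/\q in {6/6,9/6,12/6,6/9,9/9,6/12,2/2} {\stone{\p}{\q}{1}}
\foreach \p in {5,8,11,14} {\foreach \q in {0,3}
  {\bone{\p}{\q}{1}{1}\stone{\q}{\p}{-1}}}
\end{tikzpicture}
\end{center}
\caption{The (8,10)-benzel tiled with as few stones as possible and with as many as possible.
On the left, a wheel is shown in blue and a rhombus in red (see section~\ref{sec-swell}).}
\label{fig:two}
\end{figure}

Figure~\ref{fig:two} shows two tilings of one region in the hexagonal grid.
Each tile is either a {\em bone} (three consecutive cells in a line,
Thurston's tribone~\cite{Thur}) or a {\em stone} (three mutually adjacent cells),
and a stone is called {\em right} or {\em left} according to the way it points.
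By a theorem of Conway and Lagarias~\cite{CoLa}, if a tiling of a simply-connected
region $R$ has $r$ right stones and $\ell$ left stones,
then the difference $i(R)=r-\ell$ is determined by $R$.
In the figure $(r,\ell)$ is $(0,1)$ and $(7,8)$.
This article asks which pairs with the correct difference really occur
when $R$ is one of Propp's {\em $(a,b)$-benzels}~\cite{Prop}.

Kim and Propp~\cite{KiPr} computed $i(R)$ for benzels and settled the pair $(0,0)$:
it occurs if and only if $\{a,b\}=\{k(3k-1)/2,\,k(3k+1)/2\}$ with $k\ge2$.
They suggested that, more generally, every benzel has a tiling with only $|i(R)|$ stones.
This is the content of Problems 4 and 7 of~\cite{Prop}.
We call such a tiling {\em optimal}.

Several cases follow from work on tilings that use only two of the three
orientations of bones. Take $a\le b$.
Defant, Li, Propp, and Young~\cite[Theorems 1.1--1.3]{DLPY} found optimal tilings
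when $a+b\equiv1$ mod 3, when $b=2a$, and when $(a,b)$ is $(3n,3n)$ or $(3n+1,3n+2)$.
The product formula of Defant, Foster, Li, Propp, and Young~\cite[Theorem 1.1]{DFLPY}
supplies them when $a+b\equiv2$ mod 3.
(For further enumerations with two orientations see Byun, Ciucu, and Lee~\cite{BCL}.)
That leaves nearly all benzels with $a+b\equiv0$ mod 3,
and for these the results of~\cite{DLPY} show that
an optimal tiling would have to use all three orientations.

We construct optimal tilings in all the remaining cases,
find the largest possible number of stones,
and show that there are no gaps in between.
A benzel with $a+b\equiv1$ mod 3 has only one tiling~\cite{DLPY};
for all the others, our main result (Theorem 4 below) is this:

\begin{center}
\fbox{\parbox{350pt}{
The $(a,b)$-benzel $R$ has a tiling with exactly $r\ge0$ right stones
and $\ell\ge0$ left stones if and only if
$$r-\ell=i(R)\qquad\mbox{and}\qquad
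\ell\le\Big\lfloor\frac{2a-b}{3}\Big\rfloor\Big\lfloor\frac{2b-a}{3}\Big\rfloor .$$
}}
\end{center}

\noindent
The pentagonal number theorem of~\cite{KiPr} is the case $r=\ell=0$.
Our construction also produces many tilings.
If $s$ and $t$ denote the two integer parts above, then the number of optimal tilings
lies between $2^{\lfloor st/4\rfloor}$ and $15^{6st}$ (Theorem 5).
For pentagonal benzels this proves the exponential growth in $k^4$
that was predicted in~\cite{KiPr} and~\cite{Prop} from numerical data.

Section~\ref{sec-coords} fixes coordinates and lists the results we quote.
Section~\ref{sec-most} finds the largest number of stones (Theorem 1).
Section~\ref{sec-swell} tiles certain convex patches grown from a single stone (Theorem 2).
Section~\ref{sec-tripods} packs such patches into the benzel,
and section~\ref{sec-fill} fills the rest with bones (Theorem 3).
Section~\ref{sec-between} deduces the main result, and section~\ref{sec-count} counts tilings.

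We orient benzels as in~\cite{Prop} and~\cite{DLPY},
so that the $(2,2)$-benzel is a right stone.
The pictures in~\cite{KiPr} are mirror images of ours,
so the invariant has the opposite sign there.

\section{Cells, rows, and coordinates} \label{sec-coords}

In this section we describe benzels and tiles by integer triples.

Let $\omega=e^{2\pi i/3}$. The cells of the grid are centered at the points
$n_1+n_2\omega+n_3\omega^2$, where $n_1,n_2,n_3$ are integers with sum 1.
For $2\le a\le 2b$ and $2\le b\le 2a$, the $(a,b)$-benzel $R$ consists of the cells
for which $n_2-n_1$, $n_3-n_2$, and $n_1-n_3$ lie in $[1-a,\,b-1]$; see~\cite{Prop}.
We add $a-2$ to each of these three differences and call the results $x_1,x_2,x_3$.

From now on, then, a {\em cell} is a triple $x\in\ZZ^3$ with
$x_2\equiv x_1+1$ and $x_3\equiv x_2+1$.
All congruences are mod 3, and so are the subscripts $1,2,3$.
Each plane $x_1+x_2+x_3=3n$ carries a copy of the grid,
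and translation by a vector in $3\ZZ^3$ carries tiles to tiles of the same kind.
The benzel is the set of cells with
\begin{equation} \label{eq:benzel}
x_1+x_2+x_3=3(a-2),\qquad -1\le x_1,x_2,x_3\le U:=a+b-3 .
\end{equation}
Shifting the coordinates cyclically rotates it by 120 degrees. Put
$$\begin{array}{lll}
\sigma_1=(0,1,-1), & \sigma_2=(-1,0,1), & \sigma_3=(1,-1,0),\\
w_1=(-2,1,1), & w_2=(1,-2,1), & w_3=(1,1,-2).
\end{array}$$
Adjacent cells differ by a {\em step} $\pm w_j$,
and the cells on a line parallel to $w_j$ form a {\em $j$-row}.
The tiles, listed by their centers $z\in\ZZ^3$, are
\begin{itemize}
\item the right stones $\{z+\sigma_1,z+\sigma_2,z+\sigma_3\}$,
where $z_1\equiv z_2\equiv z_3$;
\item the left stones $\{z-\sigma_1,z-\sigma_2,z-\sigma_3\}$,
where $z_2\equiv z_1-1$ and $z_3\equiv z_2-1$;
\item the {\em $j$-bones} $\{z-w_j,z,z+w_j\}$, where $z$ is a cell.
\end{itemize}

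We quote three facts.
First, the $(a,b)$- and $(b,a)$-benzels are related by a reflection
that preserves each kind of stone~\cite{DLPY}.
Second, when $a+b\equiv1$ the benzel has exactly one tiling,
and it consists of right stones~\cite[Theorem 1.1]{DLPY}.
We therefore assume $a+b\not\equiv1$.
Third, under this assumption the benzel has $(-a^2+4ab-b^2-a-b)/2$ cells,
and in every tiling $r-\ell$ equals
$$i(R)=\left\{\begin{array}{ll}
(3(a-b)^2-a-b)/6 & \mbox{if $a+b\equiv0$,}\\
(3(a-b)^2+a+b-2)/6 & \mbox{if $a+b\equiv2$}
\end{array}\right.$$
(\cite{CoLa} and \cite[Theorems 1 and 2]{KiPr}).

To treat the two classes together, let $e=0$ if $a+b\equiv0$ and $e=1$ if $a+b\equiv2$,
and let $\eps=2e-1$. With $s=\lfloor(2a-b)/3\rfloor$ and $t=\lfloor(2b-a)/3\rfloor$ we have
$$a=2s+t+e,\qquad b=s+2t+e,\qquad U=3s+3t-3+2e,$$
and the coordinate sum in~(\ref{eq:benzel}) is $6s+3t-6+3e$.
We write $R(s,t)$ for the benzel, the value of $e$ being understood.
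The quoted formulas become
\begin{equation} \label{eq:inv}
i(R)=\binom{s+e}{2}+\binom{t+e}{2}-st=\binom{|t-s|+e}{2}+\eps\min(s,t)
\end{equation}
and
\begin{equation} \label{eq:area}
\mbox{number of tiles in a tiling of $R$}\;=\;i(R)+3st .
\end{equation}
So a tiling with $\ell$ left stones has $i(R)+\ell$ right stones and $3st-2\ell$ bones.
By~(\ref{eq:area}), any $i(R)+3st$ disjoint tiles inside $R$ form a tiling;
this is how we will verify our constructions.

\section{The largest number of stones} \label{sec-most}

In this section we exhibit a tiling with $st$ left stones and show that none has more.

Record a cell of $R$ by the pair $(x_2,x_3)$.
The cells are the pairs with $x_3\equiv x_2+1$, and~(\ref{eq:benzel}) reads
\begin{equation} \label{eq:plane}
-1\le x_2,x_3\le U,\qquad 3s-3+e\le x_2+x_3\le 6s+3t-5+3e .
\end{equation}
The 3-by-3 box of integer pairs centered at $(z_2,z_3)$ contains exactly three cells.
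They form a right stone, a 1-bone, or a left stone with that center,
according as $z_3-z_2$ is congruent to 0, 1, or 2.
Take the boxes with the following centers, where $\alpha,\beta$ are nonnegative integers:
$$\begin{array}{lll}
\mbox{(A)} & (3s+3\alpha,\ 3s+3\beta), & \alpha+\beta\le t-2+e;\\
\mbox{(B)} & (3s-3+\eps-3\alpha,\ 3s-3+\eps-3\beta), & \alpha+\beta\le s-2+e;\\
\mbox{(C)} & (3s+\eps+3\alpha,\ 3\beta), & \alpha<t,\ \beta<s;\\
\mbox{(D)} & (3\beta,\ 3s+\eps+3\alpha), & \alpha<t,\ \beta<s.
\end{array}$$
Families (A) and (B) give $\binom{t+e}{2}$ and $\binom{s+e}{2}$ right stones.
One of (C) and (D) gives $st$ bones, namely (C) if $e=0$ and (D) if $e=1$,
and the other gives $st$ left stones.
The cells of these tiles lie in the following ranges,
those for (D) being obtained from (C) by exchanging $x_2$ and $x_3$:
$$\begin{array}{c|c|c|c}
 & x_2 & x_3 & x_2+x_3\\ \hline
\mbox{(A)} & [3s-1,\ U-2+e] & \mbox{as for $x_2$} & [6s-1,\ 6s+3t-5+3e]\\
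\mbox{(B)} & [1-e,\ 3s-3+2e] & \mbox{as for $x_2$} & [3s-3+e,\ 6s-7+4e]\\
\mbox{(C)} & [3s-2+2e,\ U] & [-1,\ 3s-2] & [3s-3+2e,\ 6s+3t-5+2e]
\end{array}$$
Thus all the tiles satisfy~(\ref{eq:plane}).
Boxes in one family are disjoint, and the ranges for two different families
can share only a pair with $x_2=x_3$, which is not a cell.
By~(\ref{eq:inv}) there are $i(R)+3st$ tiles, so we have a tiling,
which we call the {\em cross tiling}; see the right panel of Figure~\ref{fig:two}.
(It uses one orientation of bone. It is remarked in~\cite{Prop}
that at most one such tiling exists for a given orientation.)

To see that it is extreme we use a weighted coloring argument.
It is related to the column counts used for ribbon tilings
in~\cite{Pak} and~\cite{DFLPY}, but treats the three directions at once.
Fix a residue $\gamma$ mod 3. Let $\psi(n)$ be $1$, $-1$, or $0$
according as $n$ is congruent to $\gamma+1$, $\gamma-1$, or $\gamma$.
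Give the cell $x$ the {\em $\gamma$-weight} $\sum_j x_j\psi(x_j)$,
and give a set of cells the sum of the weights of its members.

On a tile with center $z$, the coordinate $x_j$ takes the values
$z_j-\lambda$, $z_j$, $z_j+\lambda$,
where $\lambda=2$ for a $j$-bone and $\lambda=1$ otherwise.
These three values are incongruent, so that coordinate contributes
$\lambda(\psi(z_j+\lambda)-\psi(z_j-\lambda))$ to the weight of the tile.
For $\lambda=1$ this is 2 if $z_j\equiv\gamma$ and $-1$ if not.
For $\lambda=2$ it is $-4$ if $z_j\equiv\gamma$ and 2 if not.
Define the {\em residue} of a right stone to be $z_1$ mod 3,
and that of a $j$-bone to be $z_j$ mod 3.
The center of a left stone or a bone has three incongruent coordinates,
so the $\gamma$-weights of the tiles are as follows:
\begin{equation} \label{eq:weights}
\begin{array}{l|cc}
 & \mbox{residue $\gamma$} & \mbox{other residues}\\ \hline
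\mbox{right stone} & 6 & -3\\
\mbox{bone} & -6 & 3
\end{array}
\qquad\qquad \mbox{left stone: } 0 .
\end{equation}

Take $\gamma=-\eps$. If $R$ has a tiling with $\ell$ left stones,
then the weight of $R$ is at least
$$-3(i(R)+\ell)-6(3st-2\ell)=9\ell-3i(R)-18st .$$
In the cross tiling the right stones have residues 0 and $\eps$
and the bones have residue $-\eps$, so equality holds there, with $\ell=st$.
Hence $\ell\le st$ in every tiling.

Finally, the list (A)--(D) for $R(s,t-1)$ is part of the list for $R(s,t)$,
and exactly $s$ of the additional tiles are left stones.
Those additional tiles can be attached to any tiling of $R(s,t-1)$. We have proved:

\bigskip

{\bf Theorem 1}: The largest number of left stones in a tiling of $R(s,t)$ is $st$.
If the benzel $R(s,t-1)$ has a tiling with $\ell$ left stones,
then $R(s,t)$ has a tiling with $\ell+s$ left stones.

\section{Swelling a stone} \label{sec-swell}

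Our aim in this section is to tile the pieces
from which tilings with few stones will be assembled.

Two parallel bones forming a 2-by-3 parallelogram
can be traded for one left stone and one right stone;
this is one of the 2-flips of~\cite{Prop}.
A {\em rhombus} is a set of nine cells
$\{x+\alpha w_j+\beta w_{j'}: 0\le\alpha,\beta\le2\}$ with $j\ne j'$.
It has two tilings by bones, and it also has a tiling
by a left stone, a right stone, and a bone.

Let $S$ be the solid triangle with vertices $\sigma_1,\sigma_2,\sigma_3$,
whose cells form a right stone.
Let $\Gamma$ be the solid triangle with vertices $(3,3,3)+3\eps\sigma_j$.
Its sides are three steps long, and it points left if $e=0$ and right if $e=1$.
Let $E_j$ be its edge parallel to $w_j$, which is the edge opposite the $j$th vertex.
A {\em face} of $\Gamma$ is a vertex, an edge, or $\Gamma$ itself.
Say that two faces {\em cross} if neither is a vertex and they are not the same edge;
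in particular two copies of $\Gamma$ cross.
Given a list of faces $F_1,\dots,F_s$, the associated {\em patch}
is the set of cells in the Minkowski sum $S+F_1+\dots+F_s$.

Any sum $Q$ of $S$ and some faces is a convex polygon whose vertices are cells
and whose outer normals are among the six vectors $\pm\sigma_j$.
Its sides therefore run along rows,
and the line of any row that meets $Q$ enters and leaves $Q$ at cells.
The length of the side of $Q$ with a given outer normal
is the sum of the corresponding lengths for the summands.

We tile a patch by starting with the stone $S$ and adding the faces one at a time.
Vertices only translate the picture, so we ignore them.
We add all copies of $\Gamma$ first and the edges afterwards.
Let $Q$ be the sum formed so far,
and let $q$ be the number of earlier faces that cross the new one.

\medskip

{\em Adding an edge $E_j$.}
Up to translation we are sweeping $Q$ along the vector $3w_j$,
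which adds one bone to the forward end of each $j$-row of $Q$.
These ends lie along two consecutive sides of $Q$, one of which may have length 0.
The triangle $S$ contributes one step to exactly one of the two sides,
each of the $q$ crossing faces contributes three steps to exactly one of them,
and the other faces contribute nothing.
So the sides have lengths $3q'+1$ and $3q''$ with $q'+q''=q$.
The bones attached to the $3q'+2$ cells of the first side form a parallelogram,
as do those attached to the other $3q''$ cells.
We have added $3q+2$ bones, of which $3q$ make up $q$ disjoint rhombi.

\medskip

{\em Adding a copy of $\Gamma$.}
Here $Q=S+q\Gamma$. First add $E_1$ as above, obtaining $3q+2$ bones and $q$ rhombi.
Each of the six linear functions $\langle\pm\sigma_j,\cdot\rangle$
has the same maximum on $\Gamma$ as on $E_1$,
except for $\langle\eps\sigma_1,\cdot\rangle$, which we regard as height.
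So $Q+\Gamma$ consists of $Q+E_1$ together with three more 1-rows on top.
The top row of $Q+\Gamma$ has $2-e$ cells, like that of $S$,
while the top row of $Q+E_1$ has $5-e$.
Consecutive rows differ in length by at most one cell,
so the new rows form a trapezoid with rows of $4-e$, $3-e$, and $2-e$ cells.
If $e=1$, place a bone in its bottom row.
If $e=0$, place two parallel bones covering the first two cells of each row.
In either case a stone pointing the same way as $\Gamma$ remains.
Altogether we have added $3q+5-e$ tiles.

\medskip

Call the part of the patch that is present after the first step its {\em seed}.
The rhombi lie outside the seed, since $q=0$ at the first step.
The region $S+E_j$ consists of rows of 5 and 4 cells,
and its right stone can be put at either end.
So every seed has a second tiling with the same numbers of stones of each kind.

When $e=0$ the seed $S+\Gamma$ can do better.
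It is a triangle with six cells on a side and its three corner cells removed,
which we call a {\em wheel}.
Label its cells barycentrically by the triples of digits from 0 to 4 with sum 5.
The bones
$$\{410,\,320,\,230\}\qquad\mbox{and}\qquad\{401,\,311,\,221\}$$
and their cyclic shifts tile the wheel, and reflecting gives a second bone tiling.
(These form the centers of the two bone tilings of the $(5,7)$-benzel in~\cite{KiPr}.)
In summary:

\bigskip

{\bf Theorem 2}: Suppose that $f$ of the faces $F_1,\dots,F_s$ equal $\Gamma$,
that $g$ of them are edges, and that $\chi$ unordered pairs of them cross.
Then the patch has a tiling with $1+(5-e)f+2g+3\chi$ tiles such that:
\begin{enumerate}
\item[(i)] its stones are one right stone and $f$ further stones,
which are left stones if $e=0$ and right stones if $e=1$;
\item[(ii)] $3\chi$ of its bones make up $\chi$ disjoint rhombi outside the seed;
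\item[(iii)] if $f+g\ge1$, the seed has a second tiling
with the same numbers of left and right stones;
\item[(iv)] if $e=0$ and $f\ge1$, the seed is a wheel holding one stone of each kind,
and it can be retiled by bones alone in two ways.
\end{enumerate}

\section{Tripods} \label{sec-tripods}

We now take a triangular array of right stones and swell them all at once.
The rule for choosing faces is the standard one that associates
a mixed subdivision of a dilated triangle to an arrangement of tropical lines;
see Develin and Sturmfels~\cite{DeSt} and Santos~\cite{Sant}.
We prove the little that we need from that theory.

In this section and the next, assume $1\le s\le t$ and put $D=t-s-2+e$.
For the moment assume also that $D\ge0$.
Let $\Delta$ be the set of triples of nonnegative integers with sum $D$.
By~(\ref{eq:inv}),
\begin{equation} \label{eq:delta}
i(R)=|\Delta|+\eps s .
\end{equation}

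For a vector $\delta$ with coordinate sum 0, let $F(\delta)$ be the face of $\Gamma$
on which $\langle\delta,\cdot\rangle$ is largest.
Put $v_j=-\eps\sigma_j$; the only negative entry of $v_j$ is in position $j+\eps$.
Then $F(0)=\Gamma$, $F(\delta)=E_j$ when $\delta$ is a positive multiple of $v_j$,
and $F(\delta)$ is a vertex in all other cases.
Thus the points $p$ for which $F(p-c)$ is not a vertex form a {\em tripod}:
three rays leaving the {\em hub} $c$ in the directions $v_1,v_2,v_3$.

Choose any hubs $c^{(1)},\dots,c^{(s)}$ in $\Delta$, with repetition allowed.
For $p\in\Delta$, let $P(p)$ be the set of cells in
$$3p+S+F(p-c^{(1)})+\dots+F(p-c^{(s)}).$$
This is a translated patch.

\medskip

{\em The patches lie in $R$.}
Points of $\Gamma$ have coordinates in $[0,6]$ with sum 9.
So a cell of $P(p)$ has coordinate sum $3D+9s=6s+3t-6+3e$,
and its coordinates lie between $-1$ and $3D+1+6s=U-2+e$.

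\medskip

{\em The patches are disjoint.}
Suppose that $3p+y+\sum_m y_m=3p'+y'+\sum_m y'_m$,
with $y,y'\in S$, $y_m\in F(p-c^{(m)})$, and $y'_m\in F(p'-c^{(m)})$.
By the definition of $F$,
$$\langle y_m-y'_m,\,p-p'\rangle
=\langle y_m-y'_m,\,p-c^{(m)}\rangle+\langle y'_m-y_m,\,p'-c^{(m)}\rangle\ge0 .$$
Hence $3|p-p'|^2\le\langle y'-y,\,p-p'\rangle\le\sqrt6\,|p-p'|$,
because $S$ has diameter $\sqrt6$.
This gives $|p-p'|<1$, so $p=p'$.

\medskip

{\em Each pair of hubs yields exactly one crossing.}
Let $c,c'$ be two entries in the list of hubs.
The faces $F(p-c)$ and $F(p-c')$ cross if and only if
\begin{equation} \label{eq:cross}
p=c+\lambda v_j=c'+\mu v_{j'}\qquad\mbox{for some $j\ne j'$ and $\lambda,\mu\ge0$,}
\end{equation}
in which case $c'-c=\lambda v_j-\mu v_{j'}$.
The six cones spanned by $v_j$ and $-v_{j'}$ are 60-degree sectors
that fill the plane without overlap, so~(\ref{eq:cross}) has a solution $p$.
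It is unique: if $c'-c$ lies in more than one sector,
then either it is a nonnegative multiple of some $v_j$ and each such sector gives $p=c'$,
or it is a nonnegative multiple of some $-v_{j'}$ and each gives $p=c$.
The numbers $\lambda,\mu$ are integers, since $v_j,v_{j'}$ form a basis
of the integer vectors with sum 0.
By the first expression in~(\ref{eq:cross}) only $p_{j+\eps}$ could be negative,
and by the second only $p_{j'+\eps}$ could be. So $p\in\Delta$.

\medskip

Now sum the numbers $f$, $g$, $\chi$ of Theorem 2 over all $p\in\Delta$.
The sum of $f$ is $s$, and we have just seen that the sum of $\chi$ is $\binom s2$.
The ray from a hub $c$ in direction $v_j$ contains $c_{j+\eps}$ further points of $\Delta$,
so each tripod contains $D$ points of $\Delta$ besides its hub, and the sum of $g$ is $sD$.
Therefore the patches are covered by
\begin{equation} \label{eq:inner}
|\Delta|+(5-e)s+2sD+3\binom s2
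\end{equation}
tiles, among which are $\binom s2$ disjoint rhombi tiled by bones.

\section{Filling out the benzel} \label{sec-fill}

In this section we show that the rest of the benzel falls into three parts,
each tiled by parallel bones, much like the three sectors in~\cite{KiPr}.
We also treat the cases $D=-1$ and $D=-2$, in which there are no hubs.

Write $\xi=x_{1-\eps}$ and $\eta=x_{1+\eps}$,
so that $(\xi,\eta)$ is $(x_2,x_3)$ if $e=0$ and $(x_3,x_2)$ if $e=1$.
In the coordinates $(x_1,\xi,\eta)$, the vertices of $\Gamma$ are in both cases
$$(3,0,6),\qquad(6,3,0),\qquad(0,6,3).$$
For $0\le h\le D+s$, let {\em row $h$} be the 1-row $\xi-\eta=3(s+h)+2-e$
in the plane of $R$. It has one cell for each integer value of $\eta$. Put
$$n(h)=\left\{\begin{array}{ll}
\#\{m: c^{(m)}_1>D-h\} & \mbox{if $h\le D$,}\\
s+D+1-h & \mbox{if $h>D$.}
\end{array}\right.$$
Let $O_1$ consist, for each $h$, of the cells of row $h$ with $-1\le\eta\le3n(h)-2$.
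These are tiled by $n(h)$ bones in row $h$.
Define $O_2$ and $O_3$ in the same way, shifting all subscripts cyclically.

\medskip

{\em The sets $O_j$ lie in $R$ and are disjoint.}
We always have $n(h)\le s$ and $n(h)+h\le s+D+1=t-1+e$.
So on $O_1$ we have $-1\le\eta\le3s-2$ and $3s+1-e\le\xi\le U$.
Subtracting from the coordinate sum gives $-1+e\le x_1\le U-3+2e$.
Thus $O_1\subset R$, and likewise for $O_2$ and $O_3$.
The same bounds show that $x_{j+\eps}\le3s-2<x_{j-\eps}$ on $O_j$.
Since $j+2\eps\equiv j-\eps$, the sets $O_j$ and $O_{j+\eps}$ are disjoint,
and this accounts for all three pairs.

\medskip

{\em If $D\ge0$, the sets $O_j$ miss the patches.}
By symmetry it is enough to treat $O_1$. Let $x\in P(p)$ lie in row $h$.
The function $\xi-\eta$ is at most $2-e$ on $S$ and at most 3 on $\Gamma$, so
$$h\le\xi(p)-\eta(p)\le D-p_1 .$$
At least $n(h)$ indices $m$ satisfy $c^{(m)}_1>D-h$ (all $s$ of them do if $h>D$).
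For each of these, $\delta=p-c^{(m)}$ has $\delta_1<0$.
The vertex $(0,6,3)$ is obtained from $(6,3,0)$ by adding $3w_1$,
and $\langle\delta,3w_1\rangle=-9\delta_1>0$.
So $F(\delta)$ omits the vertex $(6,3,0)$, and hence $\eta\ge3$ on $F(\delta)$.
Since $\eta(p)\ge0$, $\eta\ge-1$ on $S$, and $\eta\ge0$ on $\Gamma$,
we get $\eta(x)\ge3n(h)-1$. Thus $x\notin O_1$.

\medskip

{\em If $D\ge0$, nothing is left over.}
The number of bones in $O_j$ is $\sum_m c^{(m)}_j+\binom{s+1}2$,
so the three sets hold $sD+3\binom{s+1}2$ bones.
Adding~(\ref{eq:inner}) and using~(\ref{eq:delta}), we find that the number of tiles is
$$|\Delta|+(5-e)s+3s(D+s)=|\Delta|+\eps s+3st=i(R)+3st .$$

So every choice of hubs gives a tiling of $R$.
By Theorem 2(i) it has $(1-e)s$ left stones.
Retiling the rhombi one at a time raises this number by any amount up to $\binom s2$.
If $e=0$, choose the hubs to occupy $\min(s,|\Delta|)$ different points.
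Each of these points provides a wheel, by Theorem 2(iv).
Retiling the wheels by bones one at a time lowers the number of left stones,
in steps of one, from $s$ to $s-\min(s,|\Delta|)=\max(0,-i(R))$.
The left panel of Figure~\ref{fig:two} shows the outcome for $s=2$, $D=0$.

\medskip

{\em The case $D<0$.}
Here $(e,t-s)$ is $(0,0)$, $(0,1)$, or $(1,0)$.
In place of the patches we use the set $K$ of cells in the triangle $(D,D,D)+s\Gamma$,
which lies in the plane of $R$.
On this triangle each coordinate lies in $[D,D+6s]$.
The extreme values occur only at the vertices, which are not cells.
As $D+1\ge-1$ and $D+6s-1\le U$, we have $K\subset R$.

The triangle is cut out by the inequalities $\rho_j\le3s$,
where $\rho_j=x_{j-\eps}-x_{j+\eps}$.
Since $\rho_j>3s$ on $O_j$, the set $K$ misses each $O_j$.
On cells we have $\rho_j\equiv2-e$, so the three numbers $(3s-1-e-\rho_j)/3$
identify $K$ with the triples of nonnegative integers with sum $3s-1-e$.
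Thus $K$ is a copy of $T_{3s-e}$ pointing the same way as $\Gamma$,
where $T_n$ denotes the triangle with $n$ cells on a side.
Each $O_j$ holds $\binom{s+D+2}2$ bones, and
$$\frac{s(3s+1-2e)}2+3\binom{s+D+2}2$$
equals $3s^2-s$, $3s^2+2s$, and $3s^2+s$ in the three cases.
Each time this is $i(R)+3st$, so $K,O_1,O_2,O_3$ partition $R$.

Now $T_2$ is a stone, and $T_3$ has three tilings
by a bone and a stone that points the same way as the triangle.
For $1\le q\le s-1$, the triangle $T_{3q+3-e}$ consists of a copy of $T_{3q-e}$,
a parallelogram of $3q-e$ bones (one at the end of each row of that copy), and a $T_3$ on top.
So $K$ has a tiling with $s$ stones, all pointing the same way as $\Gamma$.
This gives an optimal tiling of $R$ with $(1-e)s$ left stones.
The $q$th parallelogram contains $q$ disjoint 2-by-3 parallelograms,
so once again the number of left stones can be raised by any amount up to $\binom s2$.

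Putting the cases together, we obtain:

\bigskip

{\bf Theorem 3}: Let $1\le s\le t$. Then $R=R(s,t)$ has a tiling
with exactly $\ell$ left stones for every integer $\ell$ with
$$\max(0,-i(R))\le\ell\le(1-e)s+\binom s2 .$$

\section{Every number in between} \label{sec-between}

We now close the gap between Theorems 1 and 3.
We show by induction on $s+t$ that every $\ell$ with $\max(0,-i(R))\le\ell\le st$
is the number of left stones in some tiling of $R=R(s,t)$.

By reflection we may assume $s\le t$.
If $s=0$, then $\ell=0$ and the cross tiling serves.
If $s\ge1$ and $\ell\le(1-e)s+\binom s2$, then Theorem 3 applies.
Otherwise, since $\binom s2\ge s-1$, we have
$$(1-e)s\le\ell-s\le s(t-1).$$
If $e=0$ this forces $t\ge2$. So for either value of $e$,
the region $R'=R(s,t-1)$ is a benzel with both parameters $a,b$ at least 2.
The second formula in~(\ref{eq:inv}) shows that $\max(0,-i(R'))\le(1-e)s$.
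By induction $R'$ has a tiling with $\ell-s$ left stones,
and by Theorem 1 it follows that $R$ has one with $\ell$.

Conversely, every tiling has $r=i(R)+\ell\ge0$, and it has $\ell\le st$ by Theorem 1.
Together with the quoted result for $a+b\equiv1$, this proves:

\bigskip

{\bf Theorem 4}: Let $R$ be the $(a,b)$-benzel, where $a+b\not\equiv1$ mod 3,
and let $r,\ell$ be nonnegative integers.
Then $R$ has a tiling by stones and bones with exactly $r$ right stones
and $\ell$ left stones if and only if
$$r-\ell=i(R)\qquad\mbox{and}\qquad
\ell\le\lfloor(2a-b)/3\rfloor\,\lfloor(2b-a)/3\rfloor .$$
Every benzel, whatever the residue of $a+b$,
can be tiled by bones and right stones if $i(R)\ge0$,
and by bones and left stones if $i(R)\le0$.

\bigskip

The last sentence answers Problems 4 and 7 of~\cite{Prop} affirmatively.
To recover the pentagonal numbers, take $s\le t$ and put $k=t-s$.
By~(\ref{eq:inv}), the invariant vanishes exactly when $e=0$ and $s=\binom k2$.
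In that case $t=\binom{k+1}2$, $a=k(3k-1)/2$, and $b=k(3k+1)/2$.

\section{Counting optimal tilings} \label{sec-count}

In this section we bound the number of optimal tilings from both sides. Assume $s\le t$.

For the lower bound we find an optimal tiling containing at least
$\lfloor st/4\rfloor$ disjoint groups of tiles,
each of which can be rearranged without changing its numbers of stones.
Call such a group a {\em switch}. Nothing is required when $s=0$, so let $s\ge1$.

Suppose $D<0$. The $q$th stage in the construction of $K$ supplies
$q-e$ rhombi and one $T_3$, and when $e=0$ the initial $T_3$ is a switch as well.
This makes $\binom{s+1-e}2$ switches,
which is at least $\lfloor st/4\rfloor$ because $t\le s+1-e$.

Suppose $D\ge0$, and put $n=D+1$, so that $t\le s+n+1$.
For $1\le m\le\min(s,n)$, let $c^{(m)}$ be the point with
$(x_1,\xi,\eta)=(m-1,\,0,\,n-m)$.
Its tripod contains all $n+1-m$ points $p\in\Delta$ with $p_1=m-1$.
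Choose any remaining hubs so that $\min(s,|\Delta|)$ points are occupied,
and if $e=0$ retile every wheel by bones.
As we saw in section~\ref{sec-fill}, the resulting tiling is optimal.
Each rhombus is a switch. By Theorem 2(iii) and (iv),
so is the seed of $P(p)$ whenever $p$ lies on a tripod.
The number of switches is therefore at least
$$N=\binom s2+\sum_{m=1}^{\min(s,n)}(n+1-m).$$
If $s\le n$, then $t\le3n$ and $N=sn\ge st/3$.
If $s>n$, then $N=\binom s2+\binom{n+1}2$ and
$$4N-st\ \ge\ 4N-s(s+n+1)=(s-n-1)(s-2)+2(n^2-1)\ \ge\ 0 .$$
For a pentagonal benzel we have $s=|\Delta|$, so every point of $\Delta$ is a hub
and there are $\binom s2+s$ switches.

For the upper bound we count all tilings, optimal or not.
When $s$ is much smaller than $t$ the area of $R$ is much larger than $st$,
so we must show that most tiles offer no choice.
Call a right stone of residue 0 {\em basic}.
Each cell is congruent mod 3 to exactly one $\sigma_j$,
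so it lies in exactly one basic stone.
Define the {\em deficit} of a set of cells to be twice its size minus its 0-weight.
By~(\ref{eq:weights}), a basic stone has deficit 0
and every other tile has deficit at least 3.
The cross tiling shows that $R$ has deficit
$$9\binom{s+e}2+3st+6st\le18st .$$
So every tiling of $R$ has at most $6st$ tiles that are not basic.

Given a tiling, reveal its tiles one at a time as follows.
Find the lexicographically first unrevealed cell of $R$
whose basic stone is not contained in the unrevealed part of $R$,
and reveal the tile that covers it.
That tile is not basic, so the process stops after at most $6st$ steps.
When it stops, the unrevealed part is a union of basic stones.
It then has deficit 0, so all of its tiles are basic.
The tiling is thus determined by the revealed tiles.
A cell lies in only 15 tiles, so there are at most $15^{6st}$ tilings.

For bone tilings a simpler bound is better.
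The lexicographically first uncovered cell is always the first cell of its bone,
which leaves at most three choices for each of the $3st$ bones. We conclude:

\bigskip

{\bf Theorem 5}: The benzel $R(s,t)$ has at least $2^{\lfloor st/4\rfloor}$
optimal tilings, and at most $15^{6st}$ tilings in all.
For $k\ge2$, the number $B_k$ of bone tilings of the
$(k(3k-1)/2,\,k(3k+1)/2)$-benzel satisfies
$$2^{\,k(k-1)(k^2-k+2)/8}\ \le\ B_k\ \le\ 3^{\,3k^2(k^2-1)/4}.$$

\section{Further questions} \label{sec-questions}

Theorem 5 places $k^{-4}\log_2B_k$ between $1/8-o(1)$ and $1.19$.
We have not shown that this ratio converges,
and we have no exact formula for $B_k$, as requested in Problem 1 of~\cite{Prop}.
Our lower bound is exact for $k=2$,
but for $k=3$ it gives 64, against the true value 42705 reported in~\cite{KiPr}.

Theorem 4 determines the possible total numbers of bones,
but not how they are divided among the three orientations.
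Retiling a rhombus exchanges three bones of one orientation for three of another,
so in a pentagonal benzel these numbers vary over a range of order $k^4$.
Which triples occur?

Finally, the rows $h>D$ of the sets $O_j$ do not depend on the hubs.
They fill three corners of the benzel, and in the pentagonal case
they make up asymptotically half of its area.
Kim and Propp ask whether a uniformly random bone tiling has a macroscopic frozen region.
Our tilings may well be atypical, so they do not settle this question.

\begin{thebibliography}{99}

\bibitem{BCL}
S.~H. Byun, M. Ciucu, and Y.-L. Lee,
Propp's benzels and Lai's nearly symmetric hexagons with holes,
arXiv:2406.18419.

\bibitem{CoLa}
J.~H. Conway and J.~C. Lagarias,
Tiling with polyominoes and combinatorial group theory,
{\em J. Combin. Theory Ser. A} {\bf 53} (1990), 183--208.

\bibitem{DFLPY}
C. Defant, L. Foster, R. Li, J. Propp, and B. Young,
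Tilings of benzels via generalized compression,
arXiv:2403.07663.

\bibitem{DLPY}
C. Defant, R. Li, J. Propp, and B. Young,
Tilings of benzels via the abacus bijection,
{\em Combinatorial Theory} {\bf 3}(2) (2023); arXiv:2209.05717.

\bibitem{DeSt}
M. Develin and B. Sturmfels,
Tropical convexity,
{\em Doc. Math.} {\bf 9} (2004), 1--27.

\bibitem{KiPr}
J. Kim and J. Propp,
A pentagonal number theorem for tribone tilings,
{\em Electron. J. Combin.} {\bf 30}(3) (2023), \#P3.26; arXiv:2206.04223.

\bibitem{Pak}
I. Pak,
Ribbon tile invariants,
{\em Trans. Amer. Math. Soc.} {\bf 352} (2000), 5525--5561.

\bibitem{Prop}
J. Propp,
Trimer covers in the triangular grid: twenty mostly open problems,
arXiv:2206.06472.

\bibitem{Sant}
F. Santos,
The Cayley trick and triangulations of products of simplices,
arXiv:math/0312069.

\bibitem{Thur}
W.~P. Thurston,
Conway's tiling groups,
{\em Amer. Math. Monthly} {\bf 97} (1990), 757--773.

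\end{thebibliography}

\end{document}
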